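\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Qb{{\overline{\mathbb Q}}}
\def\cG{{\mathcal G}}
\def\sA{{\mathscr A}}
\def\sE{{\mathscr E}}
\def\sG{{\mathscr G}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sN{{\mathscr N}}
\def\sO{{\mathscr O}}
\def\vp{\varphi}
\def\hf{\tfrac12}
\def\sst{\mathrm{ss}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

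\begin{document}
\title[Sharp dimensions in rank-$2$ Brill-Noether theory]{Sharp dimensions for rank-$2$ Brill-Noether loci with special determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman introduced a modified expected dimension for the space of rank-$2$ bundles with $k$ sections and fixed determinant $\sL$, in terms of $m=h^1(\sL)$. We prove that on a general curve of genus $g$, and for general $\sL$ with given $m$, it is the dimension of every component of the semistable locus. This holds for all $k$ if $m\geq 2$, more generally for all $k$ if $\deg\sL\leq 3g/2+1$, and in every degree if $k\leq 6$. The proof is an induction on the genus which keeps track of the directions in which the sections vanish at a point.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\geq2$, let $\sL\in\Pic^d(C)$, and put $m=h^1(C,\sL)$. As in \cite{os2}, we write $\cG^k_{2,\sL}(C)$ for the stack of rank-$2$ bundles $\sE$ with an isomorphism $\det\sE\cong\sL$ and a $k$-dimensional subspace $V\subseteq H^0(C,\sE)$. Its determinantal description suggests the dimension
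$$\rho-g=3g-3-k(k-d+2g-2).$$
Bertram and Feinberg \cite{bf} and Mukai \cite{mu} found that this is too small when $\sL$ is the canonical bundle $\omega$. Osserman \cite{os1,os2} extended their observation to other special determinants, and arrived at the number
$$\rho_m:=\rho-g+m\binom k2.$$
Every component of $\cG^k_{2,\sL}(C)$ has dimension at least $\rho_m$ if $m\leq2$ \cite{os1} or $k\leq 2$ \cite{os2}. On a Petri curve, Zhang \cite{zh} proved the same bound for all $m$ and $k$ on the open substack where $V$ generically generates $\sE$.

These are lower bounds. The aim set out in \cite{os2} is to find the true dimensions, beginning with rank $2$, and for this one needs upper bounds. Let $\cG^{k,\sst}_{2,\sL}(C)$ be the open substack on which $\sE$ is semistable. Our main result is the following.

\begin{thm}\label{thm:main}
Let $C$ be a general curve of genus $g$, and let $\sL$ be general among the line bundles of degree $d$ with $h^1(C,\sL)=m$. Assume at least one of the following:
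\begin{itemize}
\item[(I)] $m\geq2$;
\item[(II)] $d\leq 3g/2+1$;
\item[(III)] $k\leq6$.
\end{itemize}
Then $\cG^{k,\sst}_{2,\sL}(C)$ is either empty or of pure dimension $\rho-g+m\binom k2$.
\end{thm}

\begin{rems}
(i) No nondegeneracy condition is placed on $V$, and in cases (I) and (II) there is no restriction on $k$.

(ii) Stable points have finite automorphism groups. Thus, in the situation of the theorem, if $\rho_m<0$ then no stable bundle of determinant $\sL$ has $k$ independent sections.

(iii) The theorem does not cover the range $m\leq1$, $k\geq7$, $d>3g/2+1$. The obstacle is described in \S\ref{sec:further}. We also do not address nonemptiness when $\rho_m\geq0$.
\end{rems}

Sharpness was proved for $k=2$ in \cite{os2}, and for $k\leq r+1$ in any rank $r$ by Grzegorczyk and Newstead \cite{gn}, under a generality assumption on $\sL$. Newstead's problem list \cite[\S4]{ne} records the case $k>r+1$ as open. For $\sL=\omega$ and all $k$, sharpness follows from the Petri theorem of Teixidor i Bigas \cite{te1}, which we do not use. For other determinants, individual components of the predicted dimension are constructed in \cite{ot,te2}, and Farkas \cite{fa} treats the family of determinants $\omega(-x-y)$ when $g=18$ and $k=8$.

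As noted in \cite{os2}, for $m\geq3$ the number $\rho_m$ eventually increases with $k$. Our second theorem shows that in this range the semistable locus is empty.

\begin{thm}\label{thm:empty}
Let $C$ and $\sL$ be general as above, and let $\sE$ be semistable of rank $2$ and determinant $\sL$. Then $h^0(C,\sE)$ is at most $5$ if $m\geq 2$, at most $4$ if $m\geq3$, and at most $3$ if $m\geq4$.
\end{thm}

Osserman proved a second bound, for determinants which are close to being special: if $h^1(C,\sL(-\Delta))>0$ for an effective divisor $\Delta$ of degree $e$, then every component of $\cG^k_{2,\sL}(C)$ has dimension at least $\rho-g+\binom{k-e}2$ \cite[Theorem 1.1]{os1}. Here and below, the binomial coefficient is zero if $k\leq e$. The same method applies to this bound.

\begin{thm}\label{thm:twist}
Let $C$ be general, and let $\sL=\omega(\Delta-D)$ for general effective divisors $\Delta$ and $D$, with $\deg\Delta=e$. If $k\leq6$, then $\cG^{k,\sst}_{2,\sL}(C)$ is either empty or of pure dimension $\rho-g+\binom{k-e}2$.
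\end{thm}

The proofs split off one elliptic curve at a time, and involve two new ingredients. First, we never work with the $m$ alternating forms of \cite{os2} simultaneously. We build $(C,\sL)$ in $m$ stages, each governed by a single symplectic form, and each change of form costs at most $\binom k2$. Second, sections of a rank-$2$ bundle have leading directions at a node, and the resulting conditions on cross-ratios are not Schubert conditions. We therefore prove a bound for arbitrary conditions on these directions, provided that they do not depend on the moduli of the curve.

Several other ingredients are borrowed. The symplectic form is that of \cite{bf,mu,os1}, and adapted bases at a node come from Eisenbud and Harris \cite{eh1}. Degeneration to elliptic chains goes back to Welters \cite{we}. In rank $2$ it was used in \cite{te1}, along with polarized semistable limits and the distinguished sections of a stable bundle of odd degree. These sections also appear in \cite{fa}.

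\section{Weights of isotropic subspaces}

Let $W$ be a symplectic vector space. By a {\bf flag} we mean a complete decreasing flag $(W_b)$, indexed by $b\in\ZZ+\hf$, such that $W_b^\perp=W_{1-b}$. The {\bf index} of a nonzero vector is the largest $b$ for which it lies in $W_b$. Two flags are {\bf adjacent} if they agree except possibly for one pair $W_b,W_{1-b}$.

The vectors in a $k$-dimensional isotropic subspace $V$ have exactly $k$ indices $b_1<\dots<b_k$, and no two of these add up to zero. We set
$$|V|=\sum_i b_i-\#\{i<j:b_i+b_j>0\}.$$

\begin{lem}\label{lem:weight}
{\rm(i)} The number $|V|$ is a strictly increasing function of the sequence of indices, for the termwise order.

{\rm(ii)} Passing to an adjacent flag changes $|V|$ by at most $1$.
\end{lem}

\begin{proof}
Up to an additive constant, $|V|$ is the codimension of the Schubert cell containing $V$ in the symplectic Grassmannian, and the closure order on these cells is the termwise order \cite[\S4.1]{bkt}. This gives (i). In (ii), the indices either stay the same or undergo the interchanges $b-1\leftrightarrow b$ and $-b\leftrightarrow1-b$. If one index moves, then the sum changes by $1$ and the number of pairs is unchanged. If two move, then these quantities change by $2$ and $1$, in the same direction.
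\end{proof}

We will apply the lemma to spaces of Laurent series. This is harmless, since each application takes place in a finite-dimensional subquotient $W_{1-b}/W_b$.

\section{Marked curves}

In this section we formulate the statement to be proved by induction. Until the proofs of the main theorems, we fix $k\leq6$.

A {\bf marked curve} $(C,q,Z)$ consists of a smooth projective curve $C$ of genus $g\geq0$, a point $q$, and an effective divisor $Z$ on $C\smallsetminus q$. It is defined over an algebraically closed field $K$ of finite transcendence degree over $\Qb$. We write $z=\deg Z$. A {\bf bundle} on a marked curve is a rank-$2$ bundle $\sE$ with $\det\sE\cong\omega(-Z+nq)$ for some $n\in\ZZ$. Thus $\chi(\sE)=n-z$.

The pairing $\res_q(s\wedge s')$ is a symplectic form on formal Laurent sections of $\sE$ at $q$. By the residue theorem, $H^0(C\smallsetminus q,\sE)$ is isotropic. The {\bf level} of a section $s$ is $\ord_q s-(n-1)/2$, so that the form pairs level $\nu$ with level $-\nu$. The {\bf direction} of $s$ is the line in $\sE|_q$ spanned by its leading coefficient. For a space of sections $V$, the leading coefficients in level $\nu$ form a subspace $V_\nu\subseteq\sE|_q$. If $V$ is isotropic and $V_\nu$, $V_{-\nu}$ are both lines, then they coincide.

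A {\bf marking} is a family $\ell=(\ell_\nu)_{\nu\in J}$ of lines in $\sE|_q$, indexed by a finite set $J$ of nonnegative levels. It defines a flag as follows. Choose general lines $\ell_\nu$ at the remaining nonnegative levels, and put $\ell_{-\nu}=\ell_\nu$. A section of level $\nu$ then has index $2\nu+\hf$ if its direction is $\ell_\nu$, and $2\nu-\hf$ otherwise. We write $|V|_\ell$ for the resulting value of $|V|$, and for $\dim V=k$ we set
$$\wt(V,\ell)=|V|_\ell+kz+k^2/2.$$

If $x$ is a point of an algebraic space over a field $F$, with values in an extension field, then $\dim_Fx$ denotes the dimension of its closure, that is, the transcendence degree of $F(x)$ over $F$. We have $\dim_F(x,y)=\dim_Fy+\dim_{F(y)}x$, and enlarging $F$ cannot increase $\dim_Fx$.

A {\bf frame} $\vp$ is a basis of $\sE|_q$. Framed semistable bundles have no nontrivial automorphisms, so they form an algebraic space. A frame identifies a marking with a point of $(\PP^1)^J$. \emph{All frames will be general}, meaning that they are obtained from an arbitrary frame by a matrix whose entries are algebraically independent over a field of definition of everything else. In particular, the closure of a marking is invariant under $\GL_2$.

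\begin{defn}
A {\bf datum} $D=(\sE,\vp,\ell,V)$ consists of a semistable bundle, a frame, a marking and a $k$-dimensional subspace $V\subseteq H^0(C\smallsetminus q,\sE)$, all defined over an algebraically closed extension $\Omega$ of $K$. Let $F\subseteq\Omega$ be an algebraically closed subfield of finite transcendence degree which is algebraically independent of $K$ over $\Qb$. The {\bf excess} of $D$ over $F$ is
$$\exc_F(D)=\dim_{KF}(\sE,\vp,\ell)-\dim_F\ell+\wt(V,\ell)-3g.$$
The marking $\ell$ is {\bf mild} over $F$ if one of the following holds:
\begin{itemize}
\item[(M1)] $\dim_F\ell=\#J$;
\item[(M2)] the lines $\ell_\nu$, $\nu\in J$, are distinct, $\dim_F\ell\leq3$, and $\dim_\Qb\ell\geq\#J-1$.
\end{itemize}
We say that $(C,q,Z)$ has {\bf defect at most $\beta$} if $\exc_F(D)\leq\beta+1$ for all $D$ and $F$, and $\exc_F(D)\leq\beta$ whenever the marking is mild over $F$.
\end{defn}

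This property depends on $Z$ only through its linear equivalence class.

\begin{lem}\label{lem:reduce}
{\rm(i)} We have $\exc_F(D)\leq\exc_\Qb(D)$.

{\rm(ii)} If $\ell_\nu$ is neither $V_\nu$ nor $V_{-\nu}$, then deleting $\nu$ from $J$ does not decrease the excess, and it preserves mildness.
\end{lem}

\begin{proof}
Let $x$ be a transcendence basis of $F$. Then
$$\dim_\Qb\ell-\dim_F\ell=\dim_\Qb x-\dim_{\Qb(\ell)}x\leq\dim_Kx-\dim_{K(\sE,\vp,\ell)}x.$$
The right side is $\dim_K(\sE,\vp,\ell)-\dim_{KF}(\sE,\vp,\ell)$, which proves (i). In (ii) the weight is unchanged, and $\dim_F\ell$ drops by at least as much as $\dim_{KF}(\sE,\vp,\ell)$. Conditions (M1) and (M2) are inherited by subfamilies.
\end{proof}

\begin{prop}\label{prop:base}
Every marked curve of genus $0$ over $\Qb$ has defect at most $0$.
\end{prop}

\begin{proof}
We have $\sE\cong\sO(a)^{\oplus2}$ with $2a=n-z-2$, so $\dim_F(\sE,\vp,\ell)=\dim_F\ell$. Every section has level at most $-(z+1)/2$, and hence index at most $-z-\hf$. Therefore $|V|_\ell\leq-kz-k^2/2$.
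\end{proof}

The next proposition is the source of the correction term in $\rho_m$.

\begin{prop}\label{prop:change}
Suppose that $(C,q,Z)$ has defect at most $\beta$, and that $(C,q,Z_1)$ is a marked curve with $Z_1-Z$ linearly equivalent to a multiple of $q$. Then $(C,q,Z_1)$ has defect at most $\beta+\binom k2$.
\end{prop}

\begin{proof}
The two marked curves have the same bundles. Their levels differ by a translation, under which $2\nu+z$ is unchanged. Let $(\sE,\vp,\ell,V)$ be a datum for $Z_1$. By Lemma \ref{lem:reduce}, we may assume that for each $\nu\in J$ one of the levels $\pm\nu$ satisfies $V_{\pm\nu}=\ell_\nu$. Choose one such level, translate it to a level for $Z$, and attach the line $\ell_\nu$ to its absolute value. Since $V$ is also isotropic for $Z$, two lines attached to the same number coincide. We obtain a marking $\tilde\ell$ for $Z$ which consists of the same lines as $\ell$. The dimensions in the definition of the excess are therefore unchanged. If $\ell$ is mild then its lines are distinct, so $\tilde\ell$ is a reindexing of $\ell$ and is mild.

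Let $r$ be the number of positive $\nu\in J$ with $V_\nu=V_{-\nu}=\ell_\nu$. In passing from $\ell$ to $\tilde\ell$, the quantity $\sum_i(b_i+z)$ drops by at most $r$. On the other hand, each such $\nu$ gives two indices for $\ell$ with sum $1$. Thus at least $r$ pairs are subtracted in $|V|_\ell$, while at most $\binom k2$ are subtracted in $|V|_{\tilde\ell}$. Hence $\wt(V,\ell)\leq\wt(V,\tilde\ell)+\binom k2$.
\end{proof}

\section{The case of an elliptic component}\label{sec:elliptic}

Let $F\supseteq\Qb$ be algebraically closed. Let $(Y,p,q)$ be a two-pointed curve of genus $1$ whose two moduli are algebraically independent over $F$, and let $F_1$ be the algebraic closure of the field they generate over $F$. In particular, $p-q$ is not torsion. Let $\sG$ be a semistable rank-$2$ bundle on $Y$, defined over an extension of $F_1$, with $\det\sG\cong\omega_Y(nq+n'p)$. We give $\sG$ frames at both $p$ and $q$, and denote the doubly framed bundle by $\eta$. Finally, let $\ell$ be a marking at $q$.

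Put $H=H^0(Y\smallsetminus\{p,q\},\sG)$. A section in $H$ has a level at $q$. We define its {\bf polar level} to be minus its level at $p$. Sections of level at least $\nu$ and polar level at most $\pi$ are the global sections of a twist $\sG(\nu,\pi)$ of $\sG$, and
$$\deg\sG(\nu,\pi)=2(\pi-\nu)+2.$$

Leading terms at $p$ lie in the graded space $\bigoplus_\pi\sG|_p$, which is symplectic for the residue at $p$. For $V\subseteq H$, let $\ini V$ be the span of the leading terms of its elements. If $V$ is isotropic for the residue at $q$, then $\ini V$ is isotropic, by the residue theorem. A marking $\ell'$ at $p$ defines a flag in the graded space, in which a homogeneous vector of degree $\pi$ has index $2\pi+\hf$ if it lies in $\ell'_\pi$, and $2\pi-\hf$ otherwise.

Let $(W_b)$ be the flag in $H$ defined by $\ell$. In each case below, the spaces $\ini W_b$ form a flag, which we describe explicitly. Since $\ini(V\cap W_b)\subseteq\ini V\cap\ini W_b$, Lemma \ref{lem:weight} shows the following. If $(\ini W_b)$ can be turned into the flag of $\ell'$ by $\lambda$ successive passages to an adjacent flag, then
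\begin{equation}\label{eq:transport}
|V|_\ell\leq|\ini V|_{\ell'}+\lambda
\end{equation}
for every finite-dimensional isotropic $V\subseteq H$. We must show that the loss $\lambda$ is paid for by conditions on $\eta$.

\begin{prop}\label{prop:even}
Suppose that $\deg\sG$ is even. There is a marking $\ell'$ at $p$, algebraic over $F_1(\eta,\ell)$, and an integer $\lambda$ such that \eqref{eq:transport} holds and
\begin{equation}\label{eq:even}
\dim_{F_1}(\eta,\ell)+\lambda\leq\dim_F\ell+7.
\end{equation}
If equality holds in \eqref{eq:even} and $\ell$ is mild over $F$, then $\ell'$ is mild over $F_1$ or over $\Qb$.
\end{prop}

\begin{proof}
Call $\gamma$ a \emph{gap} if the degree-$0$ bundle $\sG(\gamma+\hf,\gamma-\hf)$ has a nonzero section, or equivalently a trivial Jordan-H\"older factor. Each of the two factors of $\sG$ gives at most one gap, since $p-q$ is not torsion. By the condition on the determinant, if one factor gives $\gamma$ then the other gives $-\gamma$.

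If neither of $\nu\pm\hf$ is a gap, then the $2$-dimensional space $H^0(\sG(\nu,\nu))$ maps isomorphically to the fibers at both $p$ and $q$. This defines an isomorphism
$$T_\nu:\PP(\sG|_q)\longrightarrow\PP(\sG|_p),$$
and $T_{-\nu}=T_\nu$ by the residue theorem. Let $J_0$ be the set of such $\nu$ in $J$, and put $\ell'_\nu=T_\nu\ell_\nu$ for $\nu\in J_0$. At levels which are not next to a gap, the flag $(\ini W_b)$ then agrees with the flag of $\ell'$. There are four cases.

(a) \emph{There is no gap.} We take $\lambda=0$. Doubly framed sums $\sM_1\oplus\sM_2$ of nonisomorphic line bundles depend on $1+8-2=7$ parameters. The other semistable bundles of the given determinant depend on at most $6$.

(b) \emph{The gaps are $\pm\gamma$, with $\gamma>0$.} Then $\sG=\sM_1\oplus\sM_2$, where $\sM_1$ gives the gap $\gamma$, and $\eta$ depends on $6$ parameters. The bundle $\sM_1$ has a section $\sigma$ of level $\gamma+\hf$ and polar level $\gamma-\hf$. Multiplying by a function with simple poles at $p$ and $q$ gives a section $\tau$ of level $\gamma-\hf$ and polar level $\gamma+\hf$. The bundle $\sM_2$ has a section $s_+$ whose level and polar level are $\gamma+\hf$, and a section $s_-$ of level $\gamma-\hf$ and polar level at most $\gamma-\hf$. Put
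$$\ell'_{\gamma+1/2}=\sM_2|_p,\qquad\ell'_{\gamma-1/2}=\sM_1|_p.$$
We call each of the equalities $\ell_{\gamma+1/2}=\sM_1|_q$ and $\ell_{\gamma-1/2}=\sM_2|_q$ a \emph{coincidence}. If neither holds, then as $b$ decreases, $\ini W_b$ acquires the leading terms of $s_+,\sigma,\tau,s_-$, in this order. The flag of $\ell'$ is the adjacent flag obtained by interchanging $\sigma$ and $\tau$. Each coincidence moves $(W_b)$ to an adjacent flag, so we may take $\lambda$ to be $1$ plus the number of coincidences. For given $\ell$, each coincidence also removes one parameter from $\eta$.

(c) \emph{The only gap is $0$, and $\sG$ is a nonsplit extension of $\sM$ by $\sM$.} Again $\eta$ depends on $6$ parameters. The space $H^0(\sG(\hf,\hf))$ is spanned by a section of $\sM$ of polar level $-\hf$ and a section of polar level $\hf$. It is isotropic, so both sections have direction $\sM|_p$ at $p$. Put $\ell'_{1/2}=\sM|_p$, and call the equality $\ell_{1/2}=\sM|_q$ a coincidence. The two vectors acquired by $\ini W_b$ at $b=\frac32,\hf$ have $\ell'$-indices $(\frac32,-\hf)$ if there is no coincidence, and $(-\hf,\frac32)$ if there is one. We may thus take $\lambda=1$ or $\lambda=2$ respectively, and the coincidence removes one parameter from $\eta$.

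(d) \emph{The only gap is $0$, and $\sG=\sM\oplus\sM$.} Now $\eta$ depends on $4$ parameters, and all the $T_\nu$ are equal to a single map $T$. Put $\ell'_\nu=T\ell_\nu$ for all $\nu\in J$. The two vectors considered in (c) have indices $(-\hf,-\frac32)$, so we may take $\lambda=3$.

In every case $\dim_{F_1(\ell)}\eta\leq7-\lambda$, which proves \eqref{eq:even}.

Now suppose that equality holds and that $\ell$ is mild over $F$. Then the moduli of $Y$ are algebraically independent over $F(\ell)$. Moreover, $\eta$ is generic over $F_1(\ell)$ among doubly framed bundles of its type with the given coincidences, and in case (a) the bundle $\sG$ is split. In case (d), the markings $\ell$ and $\ell'$ are projectively equivalent, so $\ell'$ is mild over $F_1$.

Consider cases (a), (b) and (c). If $\ell$ satisfies (M1) over $F$, then the lines $\ell_\nu$ with $\nu\in J_0$ are generic over $F_1(\eta)$. The remaining lines of $\ell'$ are at most two distinct lines, determined by $\eta$ and written in a general frame. So $\ell'$ satisfies (M1) over $F_1$. In the same way, if $\ell$ satisfies (M1) over $\Qb$ then so does $\ell'$.

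We are left with the case that the lines of $\ell$ are distinct and the closure of $\ell$ over $\Qb$ is a hypersurface $X$. We claim that $\ell'$ satisfies (M1) over $\Qb$. The triple $(Y,\eta,\ell)$ is a generic point of the irreducible family of triples of the given type, with the given coincidences and with marking in $X$. It is therefore enough to show that $\ell'$ sweeps out a dense set as the triple varies in this family. We may restrict to frames in which $\sM_1$ and $\sM_2$, or $\sM$, are coordinate lines at both points, and prove density of the tuples $(\ell'_\nu)_{\nu\in J_0}$.

As $X$ is invariant under $\GL_2$, the tuples $(\ell_\nu)_{\nu\in J_0}$ which then occur form a set of codimension at most $1$. If this set is dense, we are done. Otherwise, its closure has a component $X_1$ of codimension $1$ on which no $\ell_\nu$ is identically a coordinate line. Since $X_1$ is invariant under diagonal matrices, no $\ell_\nu$ is constant on it. Suppose that the translates $(T_\nu)X_1$ are not dense as $(Y,\eta)$ varies. Then they are all equal to one hypersurface $X_2$. Let $N$ be the largest level which occurs in the equation of $X_1$, and discard all larger levels. Note that $N>0$, since the equation involves at least two levels.

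We now specialize $(Y,\eta)$. In case (a), we move $\sM_1$ so that $N+\hf$ becomes a gap. In cases (b) and (c), where the gaps are $\pm\gamma$, we let $p-q$ become torsion of exact order $N+\hf+\gamma$. This integer is at least $2$ because $N\in J_0$. In all cases the new gaps have absolute value at least $N+\hf$, and $h^0(\sG(N+1,N))$ becomes $1$. Thus $T_\nu$ remains invertible for $\nu<N$ in $J_0$, while $T_N$ tends to a matrix of rank $1$. Applying the limit to general points of $X_1$, we obtain points of $X_2$ whose $N$th coordinate is fixed and whose other coordinates are general. Hence the $N$th coordinate is constant on $X_2$, and therefore on $X_1$. This contradiction proves the claim.
\end{proof}

Next suppose that $\deg\sG$ is odd. Then $\sG$ is the unique stable bundle with its determinant, and $\eta$ depends on $7$ parameters. The degree-$1$ bundle $\sG(\nu,\nu-\hf)$ has a section $a_\nu$, unique up to scalar, which vanishes nowhere. Let $x_\nu$ be its direction at $q$, and $x'_{\nu-1/2}$ its direction at $p$.

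\begin{lem}\label{lem:wp}
We have $x_\nu=x_\mu$ if and only if $\nu=\pm\mu$. Given $t$ distinct nonnegative levels, as $(Y,\eta)$ varies, the corresponding tuples $(x_\nu)$ sweep out a subvariety of $(\PP^1)^t$ of dimension $\min(t,5)$. The same holds for the $x'_\pi$.
\end{lem}

\begin{proof}
Twist so that $\deg\sG=1$. Every $\sN\in\Pic^0(Y)$ is a subbundle of $\sG$ in a unique way. Two distinct such subbundles $\sN$, $\sN'$ meet at $q$ if and only if $\det\sG\otimes(\sN\otimes\sN')^{-1}\cong\sO(q)$. So the map $\Pic^0(Y)\to\PP(\sG|_q)$ is the quotient by a reflection, and on the subbundles spanned by the $a_\nu$ this reflection is $\nu\mapsto-\nu$. This proves the first assertion.

For the second we may work over the complex numbers. Uniformize $Y$ so that $p-q$ lifts to $1$. Up to a M\"obius transformation, $x_\nu$ is then
$$1/\wp(\nu;g_2,g_3)=\nu^2-\frac{g_2}{20}\nu^6-\frac{g_3}{28}\nu^8+(\text{terms of order at least $2$ in $g_2,g_3$}).$$
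At $g_2=g_3=0$, infinitesimal M\"obius transformations give the tangent vectors $1,\nu^2,\nu^4$, and varying $g_2,g_3$ gives $\nu^6,\nu^8$. By the Vandermonde determinant, these span a space of dimension $\min(t,5)$. The dimension cannot be larger, since only these five parameters are involved. The case of the $x'_\pi$ is symmetric.
\end{proof}

\begin{prop}\label{prop:odd}
Suppose that $\deg\sG$ is odd, and let $V\subseteq H$ be isotropic of dimension $k\leq6$. There is a marking $\ell'$ at $p$, algebraic over $F_1(\eta)$ and mild over $F_1$, and an integer $t\leq6$, such that
$$|V|_\ell\leq|\ini V|_{\ell'}+t\qquad\text{and}\qquad\dim_{F_1}(\eta,\ell)+\min(t,5)\leq\dim_F\ell+7.$$
If $t=6$, then $5\leq\dim_F\ell<\#J$.
\end{prop}

\begin{proof}
Complete $a_\nu,a_{\nu+1}$ to a basis of $H^0(\sG(\nu,\nu+\hf))$ by a section $c_\nu$. Then $a_\nu,c_\nu$ span level $\nu$, and $a_{\nu+1},c_\nu$ span polar level $\nu+\hf$. Put $\ell'_\pi=x'_\pi$. The leading terms of $a_\nu$ and $c_\nu$ at $p$ then have indices $2\nu-\hf$ and $2\nu+\hf$. If $\ell_\nu\neq x_\nu$, we can choose $c_\nu$ with direction $\ell_\nu$ at $q$, and these are also the indices at $q$. So if $\ell_\nu\neq x_\nu$ for all $\nu$, then \eqref{eq:transport} holds with $\lambda=0$.

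In general, let $J_1$ be the set of $\nu\in J$ such that $\ell_\nu=x_\nu$ and one of $V_{\pm\nu}$ is nonzero, and put $t=\#J_1\leq k$. Replacing every $\ell_\nu$ which equals $x_\nu$ by a general line lowers $|V|_\ell$ by at most $t$. This gives the first inequality. We retain in $\ell'$ only the absolute values of the degrees in which $\ini V$ is nonzero. There are at most six, so $\ell'$ satisfies (M2) over $F_1$ by Lemma \ref{lem:wp}.

The pairs $(Y,\eta)$ form a family of dimension $9$, which maps to $(\PP^1)^{J_1}$ by the $x_\nu$. Our curve $Y$ is generic, and changes of frame act transitively on the choices of $\eta$. Hence the fiber through our pair has the generic dimension $9-\min(t,5)$ at that point. It follows that $\dim_F(Y,\eta,\ell)\leq\dim_F\ell+9-\min(t,5)$, which is the second inequality. If $t=6$, then $(\ell_\nu)_{\nu\in J_1}$ is a generic point over $F$ of a hypersurface in $(\PP^1)^6$, which gives the last assertion.
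\end{proof}

\section{Degeneration and the main theorems}

We now carry out the inductive step. Let $(C',p,Z')$ be a marked curve of genus $g-1$ over $K'$, and let $(Y,p,q)$ have moduli algebraically independent over $K'$. Consider a one-parameter algebraic smoothing of $C'\cup_pY$, together with a section through $q$ and a relative effective divisor $Z$ specializing to $Z'$. Let $K$ be the algebraic closure of the function field of the base, and $(C,q,Z)$ the geometric generic fiber.

\begin{prop}\label{prop:step}
If $(C',p,Z')$ has defect at most $\beta$, then so does $(C,q,Z)$.
\end{prop}

\begin{proof}
Let $D=(\sE,\vp,\ell,V)$ and $F$ be given. We use the notation of \S\ref{sec:elliptic}. Note that $F_1$ is algebraically independent of $K'$.

\emph{Step 1: the limit.} Twisting by a multiple of $q$, we may assume that $\chi=\chi(\sE)\neq0$. Choose a polarization with weights $w_{C'}+w_Y=1$, such that the numbers $\mu_B=w_B\chi/2$, for $B=C',Y$, do not lie in $\hf\ZZ$. A torsion-free sheaf $\sE_0$ of rank $2$ and Euler characteristic $\chi$ on $C'\cup Y$ is semistable if every subsheaf with ranks $(r,r')$ on the two components has Euler characteristic at most $r\mu_{C'}+r'\mu_Y$. A nonzero endomorphism of such a sheaf has torsion-free cokernel, and by the choice of the $\mu_B$ its image has positive rank on $Y$. So it does not vanish at $q$, and semistable sheaves framed at $q$ form an algebraic space over the base.

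Extend the constants of the family by $F$, and take the closure of $(\sE,\vp,\ell)$. By semistable reduction \cite{la,si}, this closure meets the special fiber. Let $(\sE_0,\vp^0,\ell^0)$ be a geometric generic point of a component of the intersection. Then
\begin{equation}\label{eq:limit}
\dim_{K'F_1}(\sE_0,\vp^0,\ell^0)=\dim_{KF}(\sE,\vp,\ell),
\end{equation}
and $\ell^0$ lies in the closure of $\ell$ over $F$. The component is invariant under $\GL_2$, so $\vp^0$ is general.

For $B=C',Y$, let $\sE_B$ be the restriction of $\sE_0$ to $B$ modulo torsion, and let $\sE^B$ be the largest subsheaf supported on $B$. We have $\sE_B(-p)\subseteq\sE^B\subseteq\sE_B$. The colength of $\sE^B$ in $\sE_B$ is the rank of the free part of $\sE_0$ at $p$. It is nonzero, because $\chi(\sE^B)<2\mu_B<\chi(\sE_B)$.

Both $\sE_B$ and $\sE^B$ are semistable. Indeed, if $\sM$ is a line subbundle of $\sE_B$ with quotient $\sN$, then $\chi(\sM)-1<\mu_B<\chi(\sN)$. If $\sM$ is a line subbundle of $\sE^B$ with quotient $\sN$, then $\chi(\sM)<\mu_B<\chi(\sN)+1$. In either case $\chi(\sM)\leq\chi(\sN)$.

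Put $\sE'=\sE_{C'}$. If $\sE_0$ is locally free, put $\sG=\sE_Y$. Otherwise, let $\sG$ be whichever of $\sE_Y$ and $\sE^Y$ has odd degree. After rescaling, the isomorphism $\det\sE\cong\omega(-Z+nq)$ specializes to an isomorphism on either component away from $p$. So $\sE'$ is a bundle on $(C',p,Z')$, and $\sG$ is as in \S\ref{sec:elliptic}.

\emph{Step 2: comparison across the node.} Realize the specialization over a discrete valuation ring $R$ with uniformizer $\varpi$. After a finite extension, we may take $V$, with the same indices, to be defined over its fraction field. Let $V'$ and $V_Y$ be the limits of $V$ on $C'$ and $Y$. They are $k$-dimensional spaces of sections with poles only at $p$ and $q$, and they are the reductions of two lattices in $V$. The space $V_Y$ is isotropic, and $|V|_\ell\leq|V_Y|_{\ell^0}$ by semicontinuity.

The completed local ring at the node is $R[[x,y]]/(xy-\varpi^N)$, where $x$ is a coordinate on $C'$. Our sheaf is either free with basis $e_1,e_2$, or of the form $\sO e_1\oplus(x,\varpi^a)e_2$ with $0<a<N$; see \cite[\S3]{fal}. Put $\alpha=0$ in the first case and $\alpha=a/N$ in the second. We assign the monomials $x^ie_1$ and $x^ie_2$ the slopes $i$ and $i-\alpha$. If a term of slope $\sigma$ has valuation $v$ along $C'$, then it has valuation $v+N\sigma$ along $Y$.

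Expand a section in these monomials. The leading term at $p$ of its limit on $C'$ comes from the terms of least slope among those of least valuation along $C'$. On $Y$, it comes from the terms of greatest slope among those of least valuation along $Y$. The first of these two slopes is at least the second. If they are equal, the two leading coefficients are proportional. Since no point of $Z$ specializes to the node, the differential $e_1\wedge e_2$ is a monomial times a unit. Consequently the residue pairings on the two sides match up the same slopes.

Two lattices in $V$, together with a complete flag in $V_Y$, admit a common adapted basis; see \cite[Lemma 1.2]{eh1}. We apply the previous paragraph to the members of such a basis.

If $\alpha=0$, slopes identify levels on $C'$ with polar levels on $Y$. Given any marking $\ell'$ of $\sE'|_p=\sG|_p$, filter $V_Y$ by polar level, and refine the $2$-dimensional graded pieces by $\ell'$. The leading terms on $Y$ of an adapted basis realize the indices of $\ini V_Y$. The limits on $C'$ form a basis of $V'$, with indices at least as large. Hence
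\begin{equation}\label{eq:node1}
|\ini V_Y|_{\ell'}\leq|V'|_{\ell'}.
\end{equation}

If $\alpha>0$, all monomials have distinct slopes. Label them in increasing order by $\ZZ+\hf$, so that the residue pairs $b$ with $-b$. On $C'$, the label of the leading monomial of a section is its index for the marking $\ell^*$ which takes the line spanned by $xe_2$ at every level in a sufficiently large range. On $Y$, there is a line $\Lambda\subset\sG|_p$ such that a section of polar level $\pi$ has label $2\pi-\hf$ if its direction at $p$ is $\Lambda$, and $2\pi+\hf$ otherwise. If no line of a marking $\ell'$ of $\sG|_p$ equals $\Lambda$, then the labels of $V_Y$ are termwise at least the indices of $\ini V_Y$. Using a basis adapted to the labels, we obtain for such $\ell'$ that
\begin{equation}\label{eq:node2}
|\ini V_Y|_{\ell'}\leq|V'|_{\ell^*}.
\end{equation}

\emph{Step 3: the locally free case.} Choose a general frame $\vp'$ at the node. Giving $(\sE_0,\vp^0,\vp')$ is the same as giving $(\sE',\vp')$ and $\eta$. Let $\ell'$ be the marking which Proposition \ref{prop:even} or \ref{prop:odd} associates to $\ell^0$ and $V_Y$. By \eqref{eq:limit},
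\begin{align*}
\dim_{KF}(\sE,\vp,\ell)+4&=\dim_{K'F_1}(\sE',\vp',\eta,\ell^0)\\
&\leq\dim_{K'F_1}(\sE',\vp',\ell')+\dim_{F_1}(\eta,\ell^0)-\dim_{F_1}\ell'.
\end{align*}
Put $D'=(\sE',\vp',\ell',V')$, and in the odd case put $\lambda=t$. Together with \eqref{eq:node1}, we get
\begin{equation}\label{eq:count}
\exc_F(D)\leq\exc_{F_1}(D')+\epsilon,\qquad\epsilon:=\dim_{F_1}(\eta,\ell^0)+\lambda-\dim_F\ell-7.
\end{equation}

Suppose that $\deg\sG$ is even. Then $\epsilon\leq0$, so $\exc_F(D)\leq\beta+1$, and $\exc_F(D)\leq\beta$ if $\epsilon<0$. If $\epsilon=0$, then $\ell^0$ and $\ell$ have the same closure over $F$, and equality holds in \eqref{eq:even}. If moreover $\ell$ is mild, then $\ell'$ is mild over $F_1$ or $\Qb$. In either case $\exc_{F_1}(D')\leq\beta$, by Lemma \ref{lem:reduce}.

Suppose that $\deg\sG$ is odd. Then $\exc_{F_1}(D')\leq\beta$ because $\ell'$ is mild, and $\epsilon\leq1$. If $\epsilon=1$, then $t=6$ and $\dim_F\ell=\dim_F\ell^0$. Thus $5\leq\dim_F\ell<\#J$, and $\ell$ is not mild. This proves the required bounds.

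\emph{Step 4: the remaining case.} Here $\deg\sG$ is odd. Choose separate general frames for $\sE'|_p$ and $\sG|_p$, the first of which we call $\vp'$. Define $\ell'$, $t$ and $\epsilon$ as in Step 3, so that $\epsilon\leq1$, and $\epsilon\leq0$ if $\ell$ is mild. Put $\kappa=1$ if $\Lambda$ is one of the lines of $\ell'$, and $\kappa=0$ otherwise. The lines of $\ell'$ are distinct, so at most one has to be changed before we apply \eqref{eq:node2}. This gives $|V|_\ell\leq|V'|_{\ell^*}+t+\kappa$.

The sheaf $\sE_0$ is determined by $(\sE',\ell^*)$, by $(\sG,\Lambda)$, and by an identification of two $1$-dimensional spaces. Also, $\dim_{F_1(\eta)}\Lambda\leq1-\kappa$. Therefore
$$\dim_{KF}(\sE,\vp,\ell)+8\leq\dim_{K'F_1}(\sE',\vp',\ell^*)+\dim_{F_1}(\eta,\ell^0)+2-\kappa.$$
Since $\dim_{F_1}\ell^*=1$, we conclude that
$$\exc_F(D)\leq\exc_{F_1}(\sE',\vp',\ell^*,V')-1+\epsilon\leq\beta+\epsilon,$$
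as required.
\end{proof}

We next construct a suitable special determinant.

\begin{prop}\label{prop:construct}
Let $m\geq1$ and $h=d+1-g+m$, and suppose that $h\geq0$ and $mh\leq g$. There is a marked curve $(C,q,Z)$ of defect at most $(m-1)\binom k2$, with $C$ a geometric generic curve of genus $g$, such that the line bundle of degree $d$ of the form $\omega(-Z+nq)$ has $h^1\geq m$.
\end{prop}

\begin{proof}
We construct generic pointed curves of increasing genus. Each carries a line bundle $\sA$ of degree $0$, and $m$ sections which are regular away from the marked point and have poles there of orders exactly $z_1<\dots<z_m$. We start with $\PP^1$ and $z_i=i-1$. A \emph{step of type $j$} will raise the genus by one, leave $z_j$ unchanged, and raise every other $z_i$ by one. It is allowed if $j=1$ or $z_{j-1}+1<z_j$.

To perform such a step on $(C',p,\sA')$, attach a generic $(Y,p,q)$ and take $r\gg0$. On $C'$ take the given sections of $\sA'(rp)$. On $Y$ take the line bundle $\sO(z_jp+(r-z_j)q)$, and the sections with vanishing orders $(z_j,r-z_j)$ and $(z_i,r-z_i-1)$, $i\neq j$, at $(p,q)$. This is a refined limit linear series. By the pointed Brill-Noether theorem \cite[Theorem 1.1]{eh3} on the two components, limit series with at least this ramification at $q$ form a space of the expected dimension. By the smoothing theorem \cite[Theorem 3.4]{eh2}, our series extends, with its ramification at $q$, to a one-parameter smoothing. The new pointed curve is generic: in genus at least $2$, it specializes to the generic point of a boundary divisor.

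On the new curve, the sections in our series with a pole of order at most $z_j$ form a $j$-dimensional space. Its limit on $C'$ therefore contains a section with a pole of order at least $z_j$, and hence with at least $z_j$ zeros on $C'\smallsetminus p$. A section with this limit has at most $z_j$ zeros. It therefore has exactly $z_j$, and they all specialize to $C'\smallsetminus p$. Thus Proposition \ref{prop:step} applies to its divisor of zeros $Z_j$.

Now perform $g-(m-1)h\geq h$ steps of type $1$, followed by $h$ steps of each of the types $2,\dots,m$ in turn. All these steps are allowed. We begin with $Z_1$ and Proposition \ref{prop:base}, and we pass from $Z_j$ to $Z_{j+1}$ by Proposition \ref{prop:change}. At the end, $(C,q,Z_m)$ has defect at most $(m-1)\binom k2$, and all the $z_i$ are at most $g-h+m-1=2g-2-d$. So $\sA((2g-2-d)q)$ has $m$ independent sections, and Serre duality finishes the proof.
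\end{proof}

\begin{lem}\label{lem:final}
Suppose that $(C,q,Z)$ has defect at most $\beta$. Put $\sL=\omega(-Z+nq)$ and $e=\max(n,0)$. Then
$$\dim\cG^{k,\sst}_{2,\sL}(C)\leq\rho-g+\beta+\binom{k-e}2.$$
The same bound holds for the general member of any irreducible family of curves with line bundles which contains $(C,\sL)$.
\end{lem}

\begin{proof}
Let $\sE$ be the bundle at the generic point of a component, and put $k'=h^0(C,\sE)$ and $\chi=\chi(\sE)$. For a general frame $\vp$, the component has dimension at most $\dim_K(\sE,\vp)-3+k(k'-k)$.

We use the empty marking, which is mild. Regular sections have index at least $\hf-n$. If $n>0$, then by isotropy at most $n$ of the indices of $H^0(C,\sE)$ lie between $-n$ and $n$. The indices of any $k$-dimensional subspace are then termwise at least the first $k$ terms of
$$\hf-n,\ \dots,\ -\hf,\ n+\hf,\ n+\tfrac32,\ \dots.$$
If $n\leq0$, they are at least the first $k$ terms of $\hf-n,\frac32-n,\dots$. In both cases the comparison sequence has weight $k(k-\chi)-\binom{k-e}2$.

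The $k$ highest indices of $H^0(C,\sE)$ are reached from the $k$ lowest by $k(k'-k)$ strict increases, through sequences of indices of subspaces. By Lemma \ref{lem:weight}, some $V\subseteq H^0(C,\sE)$ thus has weight at least $k(k'-\chi)-\binom{k-e}2$. The inequality $\dim_K(\sE,\vp)+\wt(V,\emptyset)\leq3g+\beta$ now gives the first assertion.

The dimension of $\cG^{k,\sst}_{2,\sL}(C)$ is a constructible function in families. By Langton's theorem \cite{la}, every point of this stack over the fraction field of a discrete valuation ring specializes, after a finite extension. The dimension is therefore upper semicontinuous, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Start with $\PP^1$ and a divisor of the same degree as $D$, and apply Proposition \ref{prop:step} $g$ times. We obtain a marked curve of genus $g$ and defect at most $0$. Lemma \ref{lem:final} with $n=e$ gives the upper bound, and \cite[Theorem 1.1]{os1} gives the lower bound.
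\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:empty}]
Put $h=h^0(C,\sL)=d+1-g+m$. Then $mh\leq g$ by the classical Brill-Noether theorem.

We first prove that the dimension is at most $\rho_m$ when $k\leq6$. If $m=0$, we argue as in the preceding proof, with $n\geq k$ and $\deg Z=2g-2+n-d\geq0$. Suppose $m\geq1$. The space of pairs $(C,\sL)$ with $\deg\sL=d$ and $h^1\geq m$ has a unique component which dominates the moduli space of curves. This follows from \cite{fl,gi} if $mh<g$, and from \cite{eh4} if $mh=g$. This component contains the pair given by Proposition \ref{prop:construct}, so Lemma \ref{lem:final} gives the bound.

Next, we bound $k$. Automorphism groups of points of $\cG^{k,\sst}_{2,\sL}(C)$ have dimension at most $3$. So for $k\leq6$ this stack is empty whenever $\rho_m<-3$, and it is then empty for all larger $k$ as well. Using $g\geq mh$, we compute
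\begin{equation}\label{eq:values}
\begin{aligned}
k=4:\quad&\rho_m=4h+2m-g-15\leq-(m-4)(h-2)-7,\\
k=5:\quad&\rho_m=5h+5m-2g-23\leq-\hf(2m-5)(2h-5)-\tfrac{21}2,\\
k=6:\quad&\rho_m=6h+9m-3g-33\leq-3(m-2)(h-3)-15.
\end{aligned}
\end{equation}
This proves Theorem \ref{thm:empty} if $h\geq3$.

Suppose that $h\leq2$ and $k\geq2$. If $V$ lies in a line subbundle, then semistability and the Brill-Noether theorem give $d/2\geq g/2+1$, that is, $h\geq m+3$. So $V$ generates a subsheaf of rank $2$. A general $s\in V$ vanishes nowhere as a section of this subsheaf, and hence $s\wedge V\subseteq H^0(C,\sL)$ has dimension $k-1$. Thus $k\leq3$, which completes the proof of Theorem \ref{thm:empty}.

If $m\leq1$ and $d\leq3g/2+1$, then for $k=6$ we have $\rho_m=6d-9g-27+15m\leq-6$. So in both cases (I) and (II) the stack is empty for $k\geq6$. This proves the upper bound in Theorem \ref{thm:main}.

The lower bound is contained in \cite{os1,os2} if $m\leq2$ or $k\leq2$. If $m\geq3$ and $k\geq3$, then $d=g-1+h-m<4g/3$. A line bundle with three independent sections has degree at least $2g/3+2$, so it is not a subbundle of the semistable bundle $\sE$. Hence $V$ generically generates $\sE$, and the lower bound is Zhang's theorem \cite{zh}.
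\end{proof}

One motivation in \cite{os1} for studying special determinants was to find loci of dimension greater than $\rho$ when the determinant varies. We can now see that general determinants with $m\geq2$ never produce such loci of stable bundles.

\begin{cor}
Let $C$ be general, let $m,k\geq2$, and put $h=d+1-g+m$. Let $S\subseteq\Pic^d(C)$ be the locus on which $h^1=m$. Consider the moduli space of pairs $(\sE,V)$, with $\sE$ stable of rank $2$, $\det\sE\in S$ and $\dim V=k$. Every component which dominates a component of $S$ has dimension
$$\rho+m\left(\binom k2-h\right)\leq\rho.$$
\end{cor}

\begin{proof}
The formula follows from Theorem \ref{thm:main}, since $\dim S=g-mh$. If such a component exists then $\rho_m\geq0$, and we must deduce that $h\geq\binom k2$. For $k=2$, the last proof shows that $h\geq1$. For $k=3$ we have $\rho_m=3h-9$. For $k=4$ and $k=5$, Theorem \ref{thm:empty} and \eqref{eq:values} give $h\geq6$ and $h\geq13$ respectively. Larger values of $k$ do not occur.
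\end{proof}

\section{Further discussion}\label{sec:further}

By Theorem \ref{thm:empty}, when $m\geq2$ the only cases with more than three sections are $(m,k)=(2,4)$, $(3,4)$ and $(2,5)$. In each of them, Theorem \ref{thm:main} gives an explicit necessary condition for existence.

\begin{ex}
Let $g=2h$, and let $\sL$ be residual to a pencil of minimal degree $h+1$ on a general curve, so that $m=2$ and $d=3h-3$. For $k=5$, the uncorrected count is $\rho-g=h-33$, while $\rho_2=h-13$. Thus no stable bundle of determinant $\sL$ has five independent sections if $g\leq24$. In genus $26$ there are at most finitely many, and in higher genus they form a locus which is empty or of pure dimension $g/2-13$. In no genus is there one with six independent sections.
\end{ex}

We do not know whether Theorem \ref{thm:main} holds for all $k$ when $m=1$ and $3g/2+1<d<2g-2$. The hypothesis $k\leq6$ enters the induction only through Proposition \ref{prop:odd}. On an elliptic component of odd degree, as many as $k$ prescribed directions may coincide with the lines $x_\nu$. Projective transformations and the two moduli of $(Y,p,q)$ guarantee that any five of these conditions are independent. The sixth is controlled by mildness. For larger $k$, one would have to show that the conditions produced by the other components remain independent modulo the algebraic relations among the values $\wp(\nu)$. The change of symplectic form, the construction of the determinant, and the analysis of components of even degree do not depend on $k$.

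\end{document}
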